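\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{assum}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{exam}{Example}

\begin{document}

\title{Learning by Consuming:\\ When Are Try-and-Decide Contracts Optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A buyer learns his value for a divisible good by consuming part of it. Guo, He, and Liu (2022) show that a menu of try-and-decide contracts maximizes revenue when learning is independent of the buyer's initial type and several regularity conditions hold. They leave type-dependent learning open. We solve the problem when the buyer's news is the sum of two comonotone factors whose weights depend on his type and whose distributions depend arbitrarily on consumption. Try-and-decide contracts attain the value of the relaxed problem for all such technologies if and only if an explicit shadow price is nonincreasing. Two further results mark the limits of these contracts. With independent learning, they are optimal for every technology if and only if the type distribution has a monotone hazard rate. With a third factor, however small, the seller can gain strictly by randomizing the size of the trial, even if the news is normal and all the original regularity conditions hold type by type.
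\end{abstract}

\section{Introduction}

A year in a leased car, or a few sessions of a course, tell a consumer whether he wants the rest. How much they tell him often depends on what he thought beforehand. An enthusiast may notice differences in quality that a casual user misses, while a consumer who is nearly sure of the product may have little left to learn. A seller who designs a trial is then screening buyers who differ both in how much they value the good and in how they learn about it.

\citet{GHL}, henceforth GHL, study a two-stage model of such trials. A buyer with a private rough valuation consumes part of a divisible good, revises his valuation, and then decides on the remainder. Their main result (their Proposition~1) is that the optimum is a menu of \emph{try-and-decide} contracts. Each contract specifies an advance payment, a trial quantity, and a per-unit strike price for the rest. They assume that the news is independent of the rough valuation, that its distribution is smooth and rotation ordered in the trial quantity, that a marginal rate of substitution crosses zero only once, and that the type distribution has a monotone hazard rate. They close by asking what happens when the news depends on both the trial quantity and the buyer's type.

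We answer this question for a large class of learning technologies, and we determine which of their hypotheses are needed. There are three results.

First, let the news of a type-$v$ buyer be $\sigma(v)a+vb$, where $\sigma$ is a scale function and $a$ and $b$ are comonotone, mean-zero shocks. The distributions of the shocks may depend on the trial quantity in any way. We identify a shadow price $\rho(v)$ that depends only on $\sigma$ and the type distribution. If $\rho$ is nonincreasing, an explicit try-and-decide menu is optimal among all mechanisms, including random ones. Otherwise, there is a technology for which no mechanism attains the value of the relaxed problem (Proposition~\ref{p:main}). The model of GHL is the case $\sigma\equiv1$, $b\equiv0$. With uniform types, the result covers every technology whose quantiles are affine in the type and under which higher types have higher option values.

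Second, failure of the relaxed problem leaves open the possibility that some ironed menu of try-and-decide contracts is optimal. We rule this out as a general result. For \emph{every} type distribution that violates the hazard rate condition, we construct an independent technology under which the seller must randomize the trial quantity. So, with independent learning, try-and-decide contracts are optimal for all technologies exactly when the hazard rate is monotone (Proposition~\ref{p:iff}).

Third, one might expect the theorem of GHL to extend to any type-dependent technology that satisfies their conditions type by type. It does not. Take normal news and a smooth, monotone hazard rate. If the standard deviation is affine and nondecreasing in the type, our first result applies. If it may also contain an arbitrarily small multiple of any given smooth, non-affine function of the type, a lottery can beat every mechanism with a deterministic trial (Proposition~\ref{p:third}).

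The intuition for the positive result is as follows. The trial that maximizes virtual surplus is the one the buyer would choose himself if he paid $\rho$ for each unit, with later units weighted by the shock $1+b$. Higher types gain more from a lower price, so a menu of such prices sorts them. The seller cannot charge for weighted units, because she does not see the shock. She can, however, charge for every later unit as if it were the marginal one. This makes departures from the recommended purchase rule more expensive, so incentives are preserved.

Our paper belongs to the literature on sequential screening that follows \citet{CL}. The revenue bound uses the quantile representation of \citet{ES}, and the verification of incentive compatibility is an integral monotonicity argument as in \citet{PST}. \citet{Tian} extends that characterization to endogenous information with hidden actions, and \citet{APV} study static screening without single crossing.

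Apart from GHL, the closest work is \citet{KLN10,KLN13}. They let information depend freely on past allocations, provided that values are additively or multiplicatively separable in the initial type and later shocks. The idea of aligning the buyer's objective with virtual surplus is theirs. When $\sigma$ is affine and $b\equiv0$, our valuations have one of their separable forms. In particular, the observation that GHL's conditions on the news can be dropped under independence is essentially an application of their argument. Our other technologies are in general not separable, and the optimal strike price can then depend on the trial quantity.

\citet{KLN13} also give non-separable examples in which the relaxed problem fails. See \citet{BL} for such failures more generally, \citet{KS} for the role of discrete shocks, and \citet{LS} for gains from randomization with exogenous information. Our two negative results concern the form of the optimal contract, and they apply to every violation of the hazard rate condition and to every smooth third factor, respectively.

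Section~\ref{s:model} presents the model. Section~\ref{s:OR} solves the relaxed problem, and Section~\ref{s:O} contains the main results. Section~\ref{s:disc} discusses two extensions, and Section~\ref{s:conc} concludes. Proofs are in the Appendix.

\section{The Model}\label{s:model}

A seller has one unit of a divisible good and no costs. She and the buyer are risk neutral, and she can commit. The buyer privately knows his rough valuation $v\in[0,1]$, which we call his type. Its distribution $G$ has a continuous, strictly positive density $g$. Write
\[
h(v)=\frac{1-G(v)}{g(v)},\qquad \psi(v)=v-h(v),\qquad \hat f=f-hf'
\]
for any differentiable function $f$ of the type. The hazard rate is \emph{monotone} if $h$ is nonincreasing.

At stage one the buyer consumes $q\in[0,1]$ and privately learns a posterior valuation $V=v+v_2$, where the news $v_2$ has mean zero. At stage two he consumes at most $1-q$ more. His payoff is $V$ times total consumption, less his payment. He decides whether to participate before stage one, and his outside option is zero.

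A \emph{technology} specifies the distribution of $v_2$ for each $(q,v)$. Except in Proposition~\ref{p:third}, we study \emph{two-factor technologies}, for which
\begin{equation}\label{e:tech}
v_2=\sigma(v)\,a(q,z)+v\,b(q,z).
\end{equation}
Here $z$ is uniform on $(0,1)$ and independent of $v$. The Borel functions $a$ and $b$ are nondecreasing in $z$, have mean zero in $z$, vanish at $q=0$, and satisfy $\sup_q\int_0^1(|a|+|b|)\,dz<\infty$. Thus (\ref{e:tech}) is the quantile function of the news. We require no continuity or ordering in $q$. Two assumptions are maintained.

\begin{assum}\label{a:sigma}
The function $\sigma$ is continuously differentiable on $[0,1]$, and it is nondecreasing or convex. Both $\sigma(v)$ and $D(v)\equiv\sigma(v)-v\sigma'(v)$ are strictly positive on $[0,1)$.
\end{assum}

\begin{assum}\label{a:order}
For all $v$, $q$, and $\zeta\in[0,1]$, $\int_\zeta^1[1+b(q,z)+\sigma'(v)a(q,z)]\,dz\ge0$.
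\end{assum}

The condition $D>0$ says that $v/\sigma(v)$ increases. Assumption~\ref{a:order} says that $V$ increases with the type in the increasing convex order, so a higher type values every call option weakly more. It is weaker than first-order stochastic dominance, and it holds automatically when $\sigma$ is nondecreasing.

\begin{exam}\label{ex}
(i) With $\sigma\equiv1$ and $b\equiv0$, we obtain the technologies under which the news is independent of the type. We call them \emph{independent}. They include those of GHL.

(ii) With $\sigma\equiv1$, we obtain $v_2=[\alpha(q)+\beta(q)v]Z$ for any mean-zero $Z$ and any bounded Borel $\alpha,\beta\ge0$ that vanish at $0$.

(iii) With $\sigma(v)=1-v$, we obtain all technologies whose quantiles are affine in the type. The functions $a$ and $b$ are then the quantile functions of the news of types $0$ and $1$.
\end{exam}

By the revelation principle \citep{M86}, we consider truthful direct mechanisms. The first report determines a lottery over $q$. After consuming, the buyer reports $V$. The second-stage quantity and the payment are measurable functions of $q$ and the two reports. A mechanism has a \emph{deterministic trial} if all the lotteries are degenerate, as in GHL.

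Under a \emph{try-and-decide contract} $(p_1,q;p_2)$, the buyer pays $p_1$, consumes $q$, and may then buy the remainder at $p_2$ per unit. A menu of these contracts, from which each type selects one or stays out, is a mechanism with a deterministic trial.

\subsection{The buyer's problem}

A \emph{plan} $(q,\zeta)\in[0,1]^2$ prescribes consuming $q$ first and taking the remainder if and only if $z>\zeta$. Its gross value to type $v$ is $vQ+\sigma(v)Y$, where
\[
Q=q+(1-q)\int_\zeta^1[1+b(q,z)]\,dz,\qquad Y=(1-q)\int_\zeta^1a(q,z)\,dz.
\]
Let $\mathcal P$ be the set of these pairs $(Q,Y)$. It is bounded, and it contains the null plan $(0,0)$ and outright sale $(1,0)$. On $\mathcal P$ we have $Q\ge0$, $Y\ge0$, and, by Assumption~\ref{a:order},
\begin{equation}\label{e:pos}
Q+\sigma'(v)Y\ge0\quad\text{for all }v.
\end{equation}

\begin{lem}\label{l:env}
An incentive compatible (IC) mechanism assigns to each type $v$ a lottery over plans. Let $(Q(v),Y(v))$ be its mean and $U(v)$ the type's payoff. Then $U$ is Lipschitz, $U'=Q+\sigma'Y$ almost everywhere, and revenue equals
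\begin{equation}\label{e:rev}
\int_0^1[\psi(v)Q(v)+\hat\sigma(v)Y(v)]\,g(v)\,dv-U(0).
\end{equation}
\end{lem}

\subsection{The seller's problem}

Problem (O) is to maximize revenue over IC mechanisms with $U\ge0$. By Lemma~\ref{l:env}, its value is at most
\[
R^*=\int_0^1\sup_{(Q,Y)\in\mathcal P}[\psi(v)Q+\hat\sigma(v)Y]\,g(v)\,dv.
\]
The relaxed problem, Problem (O-R), is the pointwise maximization in this formula. We say that it \emph{has a solution} if maximizers can be selected measurably for all $v$. This holds, for example, whenever $\mathcal P$ is closed.

\section{The solution to Problem (O-R)}\label{s:OR}

Define the \emph{shadow price} by $\rho(1)=0$ and, for $v<1$,
\[
\rho(v)=\begin{cases}
h(v)\,\dfrac{\sigma(v)-v\sigma'(v)}{\sigma(v)-h(v)\sigma'(v)},&\text{if }\hat\sigma(v)>0;\\[2mm]
+\infty,&\text{otherwise.}
\end{cases}
\]
Note that $\rho=h$ when $\sigma\equiv1$. Let
\[
N(v,t)=\sup_{(Q,Y)\in\mathcal P}[(v-t)Q+\sigma(v)Y]
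\]
be the payoff of a buyer who chooses his plan freely and pays $tQ$.

\begin{lem}\label{l:relax}
If $\rho(v)=\infty$, the null plan solves Problem (O-R) at $v$. If $\rho(v)<\infty$, a plan solves it if and only if it attains $N(v,\rho(v))$.
\end{lem}

When Problem (O-R) has a solution, fix one, $(q^*(v),\zeta^*(v))$, and let $(Q^*(v),Y^*(v))$ be the associated pair. We use the null plan where $\rho=\infty$. A plan with $\zeta\in\{0,1\}$ has $Y=0$ and $Q\in[0,1]$, so the null plan or outright sale does at least as well. Since the cutoff is irrelevant at $q=1$, we may assume that each selected plan is null or has $\zeta^*\in(0,1)$. Define
\[
U^*(v)=\int_0^v[Q^*(w)+\sigma'(w)Y^*(w)]\,dw.
\]

The next lemma gives the sorting property that we need. The derivative of $(v-t)/\sigma(v)$ in $v$ is $[D(v)+t\sigma'(v)]/\sigma(v)^2$, so it says that higher types have a higher net value relative to the scale of their news.

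\begin{lem}\label{l:sort}
If $r\le w<1$ and $t$ is a real number with $0\le t\le\rho(r)$, then $D(w)+t\sigma'(w)\ge0$.
\end{lem}

\section{The solution to Problem (O)}\label{s:O}

\subsection{Optimal mechanism}

For each type $v$ whose plan is not null, offer the contract with trial quantity $q^*(v)$ and prices
\begin{align}
p_2^*(v)&=\rho(v)\,[1+b(q^*(v),\zeta^*(v))],\label{e:p2}\\
p_1^*(v)&=vQ^*(v)+\sigma(v)Y^*(v)-(1-q^*(v))(1-\zeta^*(v))\,p_2^*(v)-U^*(v).\label{e:p1}
\end{align}

\begin{prop}\label{p:main}
Fix $G$ and $\sigma$.
\begin{enumerate}
\item[(i)] Suppose that $\rho$ is nonincreasing. For every two-factor technology, $R^*$ is the value of Problem (O) and the supremum of revenue over try-and-decide menus. If Problem (O-R) has a solution, the menu (\ref{e:p2})--(\ref{e:p1}) implements it and solves Problem (O).
\item[(ii)] Suppose that $\rho$ is not nonincreasing. Then there is a technology with $b\equiv0$ for which Problem (O-R) has a solution but no mechanism earns $R^*$.
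\end{enumerate}
\end{prop}

For $\sigma(v)=e^{\kappa v}$ we have $\rho=h(1-\kappa v)/(1-\kappa h)^+$. For $\sigma(v)=1-v$ we have $1/\rho=1+(1-v)/h$. These formulas give the following cases.

\begin{cor}\label{c:cases}
The conclusion of Proposition~\ref{p:main}(i) holds
\begin{enumerate}
\item[(i)] for every independent technology, if the hazard rate is monotone;
\item[(ii)] for every two-factor technology with $\sigma(v)=e^{\kappa v}$ and $\kappa\in[0,1]$, if the hazard rate is monotone;
\item[(iii)] for every technology in Example~\ref{ex}(iii) that satisfies Assumption~\ref{a:order}, if $(1-v)g(v)/(1-G(v))$ is nondecreasing, and in particular if $G$ is uniform.
\end{enumerate}
\end{cor}

In case (i), $p_2^*=h$. This is the mechanism of GHL, without their smoothness, rotation, and crossing conditions.

\subsection{Sketch of the proof}

Imagine first that a buyer who reports $r$ may choose any plan and pays a fee plus $\rho(r)Q$. This gives him more freedom than the actual contract, which fixes $q$. The advantage is that he now faces a one-dimensional family of prices, and revealed preference shows that truthful reporting is optimal.

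\begin{lem}\label{l:IC}
If $\rho$ is nonincreasing and $\rho(r)<\infty$, then for all $v$,
\[
U^*(r)+N(v,\rho(r))-N(r,\rho(r))\le U^*(v).
\]
\end{lem}

For a fixed trial, the imaginary charge $\rho(r)Q$ is concave in the probability of buying the remainder, because $b$ is nondecreasing. A strike price gives a charge that is linear in this probability, and (\ref{e:p2}) makes it tangent to the concave one at the recommended plan. The actual contract is therefore as good as the imaginary one for a buyer who follows the recommendation, and weakly worse for a buyer who does not.

\subsection{Necessity of the hazard rate condition}

When $h$ is not monotone, the seller could try other strike prices, other trial quantities, or nonlinear prices for the remainder. The next result shows that these adjustments are not enough in general.

\begin{prop}\label{p:iff}
Consider the independent technologies for which Problem (O-R) has a solution. The following statements about $G$ are equivalent.
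\begin{enumerate}
\item[(i)] The hazard rate is monotone.
\item[(ii)] For every such technology, a try-and-decide menu solves Problem (O).
\item[(iii)] For every such technology, a mechanism with a deterministic trial solves Problem (O).
\end{enumerate}
If (i) fails, then (iii) fails for a technology whose news has finite support and increases with $q$ in the convex order. For this technology, the optimum is attained by four contracts, one of which draws the trial quantity by a fair coin.
\end{prop}

A finite sequence of distributions that increases in the convex order is the sequence of marginals of a martingale \citep{Str}. So the counterexample is one in which a longer trial is more informative.

The construction uses two trials that are equally good for low types. Each occasionally produces news at which a higher type would profit from buying at the low types' strike price. The two trials attract different higher types, and the coin dilutes both temptations at no cost in surplus.

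\subsection{A third factor}

Under a monotone hazard rate, Corollary~\ref{c:cases}(ii) with $\kappa=0$ covers normal news with standard deviation $\alpha(q)+\beta(q)v$, where $\alpha,\beta\ge0$. No other smooth function of the type can be added to this class.

\begin{prop}\label{p:third}
Let $h$ be nonincreasing and $C^2$. Let $\tau$ be any $C^3$ function on $[0,1]$ that is not affine, and let $\varepsilon>0$. There is a technology with normal news and standard deviation
\[
s(q,v)=\alpha(q)+\beta(q)v+\gamma(q)\tau(v)
\]
such that:
\begin{enumerate}
\item[(i)] $\alpha,\beta,\gamma$ are $C^1$ and vanish at $0$, with $\alpha\ge0$, $0\le\beta\le\varepsilon$, and $|\gamma|\le\varepsilon$;
\item[(ii)] $\partial s/\partial q>0$ and $\partial s/\partial v\ge0$;
\item[(iii)] some mechanism earns strictly more than the supremum of revenue over mechanisms with a deterministic trial.
\end{enumerate}
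\end{prop}

For each fixed type, this technology meets the conditions of GHL. Its distribution function $F$, with density $f$, is rotation ordered because $s$ increases in $q$. Moreover, $F/f$ increases in $v_2$, and $(\partial F/\partial q)/f=-v_2(\partial s/\partial q)/s$ decreases in $v_2$. By their Remark~1, these two properties imply their crossing condition.

\subsection{Illustrative examples}

Take Example~\ref{ex}(ii) with $Z$ standard normal and a monotone hazard rate. Writing $\psi=\psi(v)$, the optimal trial maximizes
\[
q\psi+(1-q)\,E\big[\psi+(\alpha(q)+\beta(q)\psi)^+Z\big]^+.
\]
If $\alpha(q^*)+\beta(q^*)\psi>0$, the buyer should take the remainder when $Z>-\psi/(\alpha(q^*)+\beta(q^*)\psi)$, and (\ref{e:p2}) becomes
\[
p_2^*(v)=h(v)\,\frac{\alpha(q^*)}{\alpha(q^*)+\beta(q^*)\psi(v)}.
\]
Relative to independent learning, the strike price falls for types with a positive virtual value and rises for types with a negative one.

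The monotonicity of the trial quantity found by GHL does depend on their conditions. Let $G$ be uniform and $v_2=qZ$, where $Z=\pm\frac12$ with probability $0.49$ each and $Z=\pm3$ with probability $0.01$ each. For $\psi\ge0$, the optimal trial maximizes
\[
(1-q)\big[0.49\,(q/2-\psi)^++0.01\,(3q-\psi)^+\big].
\]
Types $0.5$, $0.61$, and $0.75$ receive trials of size $1/2$, $7/10$, and $7/12$. The menu is nevertheless IC and optimal by Corollary~\ref{c:cases}(i).

\section{Discussions}\label{s:disc}

\subsection{More than two stages}

Suppose that the true valuation is $v+\sigma(v)\tilde a$, where $\tilde a$ has mean zero and is independent of $v$. Consumption takes place in finitely many rounds, and signals depend on $\tilde a$, past signals, and past consumption, but not on $v$. Let $\sigma$ be nondecreasing, and let $\rho$ be finite and nonincreasing.

A plan is now any consumption rule adapted to the signals. If its total consumption is $X\in[0,1]$, put $Q=E[X]$ and $Y=E[\tilde aX]$. One type can still imitate another, so (\ref{e:rev}) holds. Suppose that the relaxed problem has a solution. Since $(Q,0)$ is also a plan, $Y^*\ge0$, and hence $U^*\ge0$. For finite $\rho$, the proofs of Lemmas~\ref{l:relax} and~\ref{l:IC} use only that $\mathcal P$ is bounded. It is therefore optimal to charge type $v$ the fee $N(v,\rho(v))-U^*(v)$ and let him consume as he likes at $\rho(v)$ per unit. For $\sigma\equiv1$, this is the separable case of \citet{KLN13}.

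\subsection{Arbitrary type distributions}

With an independent technology, the loss from using try-and-decide contracts is bounded for every $G$. In any IC mechanism, $Q$ is nondecreasing (see (\ref{e:mimic}) below) and takes values in $[0,1]$. So (\ref{e:rev}) is at most
\[
\max_p\,p(1-G(p))+\sup_q\,(1-q)E[v_2^+\mid q].
\]
Outright sale at the monopoly price earns the first term. Every type accepts a trial $q$ with a zero strike price and advance payment $(1-q)E[v_2^+\mid q]$. Hence the supremum of revenue over \emph{single} try-and-decide contracts is at least half the value of Problem (O).

\section{Concluding Remarks}\label{s:conc}

Try-and-decide contracts remain optimal when learning depends on the buyer's type through two factors, provided that the shadow price is nonincreasing. The way in which consumption produces information can then be left unrestricted. Under independence, the hazard rate condition is exactly what this conclusion requires. A third factor can overturn it.

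We have not described the optimum for an arbitrary technology when the shadow price is not monotone, or when there are three or more factors. Propositions~\ref{p:iff} and~\ref{p:third} show that such a description must allow random trials. The technology in Proposition~\ref{p:iff} is discrete, so it also remains open whether the contract form survives a weaker condition on $G$ within the smooth, rotation-ordered class of GHL.

\begin{thebibliography}{99}
\bibitem[Araujo et~al.(2026)]{APV} Araujo, A., C. Parra, and S. Vieira (2026). Monotone allocations without single-crossing: When to bunch and when to jump. arXiv:2608.19474.
\bibitem[Battaglini and Lamba(2019)]{BL} Battaglini, M. and R. Lamba (2019). Optimal dynamic contracting: The first-order approach and beyond. \emph{Theoretical Economics} 14, 1435--1482.
\bibitem[Courty and Li(2000)]{CL} Courty, P. and H. Li (2000). Sequential screening. \emph{Review of Economic Studies} 67, 697--717.
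\bibitem[Es\H{o} and Szentes(2007)]{ES} Es\H{o}, P. and B. Szentes (2007). Optimal information disclosure in auctions and the handicap auction. \emph{Review of Economic Studies} 74, 705--731.
\bibitem[Guo, He, and Liu(2022)]{GHL} Guo, H., W. He, and B. Liu (2022). Learning by consuming: Optimal pricing with endogenous information provision. arXiv:2209.01453.
\bibitem[Kakade et~al.(2010)]{KLN10} Kakade, S. M., I. Lobel, and H. Nazerzadeh (2010). An optimal dynamic mechanism for multi-armed bandit processes. arXiv:1001.4598.
\bibitem[Kakade et~al.(2013)]{KLN13} Kakade, S. M., I. Lobel, and H. Nazerzadeh (2013). Optimal dynamic mechanism design and the virtual-pivot mechanism. \emph{Operations Research} 61, 837--854.
\bibitem[Kr\"ahmer and Strausz(2015)]{KS} Kr\"ahmer, D. and R. Strausz (2015). Ex post information rents in sequential screening. \emph{Games and Economic Behavior} 90, 257--273.
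\bibitem[Li and Shi(2022)]{LS} Li, H. and X. Shi (2022). Stochastic sequential screening. Working paper.
\bibitem[Myerson(1981)]{M81} Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.
\bibitem[Myerson(1986)]{M86} Myerson, R. B. (1986). Multistage games with communication. \emph{Econometrica} 54, 323--358.
\bibitem[Pavan et~al.(2014)]{PST} Pavan, A., I. Segal, and J. Toikka (2014). Dynamic mechanism design: A Myersonian approach. \emph{Econometrica} 82, 601--653.
\bibitem[Strassen(1965)]{Str} Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36, 423--439.
\bibitem[Tian(2026)]{Tian} Tian, G. (2026). A theory of dynamic mechanism design with endogenous information and hidden actions. arXiv:2611.05692.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{l:env}}

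Fix a truthful first report and a realized $q$. Second-stage IC makes the second-stage quantity nondecreasing in $V$, and hence in $z$. A nondecreasing function of $z$ with values in $[0,1-q]$ is, almost everywhere, a mixture of the functions $(1-q)\mathbf 1\{z>\zeta\}$. This gives the lottery over plans.

Type $v'$ can report $v$, recover $z$ from his own valuation (randomizing at atoms), and report the valuation that type $v$ would have at $z$. He then receives the same lottery over plans and makes the same expected payment. Hence
\begin{equation}\label{e:mimic}
U(v')\ge U(v)+(v'-v)Q(v)+[\sigma(v')-\sigma(v)]Y(v).
\end{equation}
Since $\mathcal P$ is bounded, $U$ is Lipschitz. Wherever $U$ is differentiable in $(0,1)$, (\ref{e:mimic}) gives $U'=Q+\sigma'Y$. Revenue is $\int(vQ+\sigma Y-U)g\,dv$, and $\int Ug\,dv=U(0)+\int hU'g\,dv$. \qed

\subsection{Proof of Lemma \ref{l:relax}}

At $v=1$ the two objectives coincide. Let $v<1$. If $\hat\sigma\le0$, then $\sigma'>0$ and $h\sigma'\ge\sigma>v\sigma'$, so $\psi<0$. As $Q,Y\ge0$, the null plan is optimal. If $\hat\sigma>0$, then $\hat\sigma\cdot(v-\rho)=v\hat\sigma-hD=\sigma\psi$. Therefore
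\begin{equation}\label{e:prop}
\psi Q+\hat\sigma Y=\frac{\hat\sigma}{\sigma}\,[(v-\rho)Q+\sigma Y],
\end{equation}
and the two objectives have the same maximizers. \qed

\subsection{Proof of Lemma \ref{l:sort}}

The claim is clear if $\sigma'(w)\ge0$. Otherwise $\sigma$ is convex, so $\sigma'(r)\le\sigma'(w)<0$ and $\hat\sigma(r)>0$. We have $D(w)+t\sigma'(w)=\sigma(w)+(t-w)\sigma'(w)$, which is positive if $t\le w$. If $t>w$, convexity bounds it below by
\[
\sigma(r)+(t-r)\sigma'(r)\ge D(r)+\rho(r)\sigma'(r)=\frac{D(r)\sigma(r)}{\hat\sigma(r)}>0.
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{l:IC}}

The function $N(\cdot,\rho(r))$ is Lipschitz. Let $w\in(0,1)$ be a point at which it is differentiable. Its derivative there is $Q+\sigma'(w)Y$ for any $(Q,Y)$ in the closure of $\mathcal P$ that attains $N(w,\rho(r))$. Put $\Delta Q=Q^*(w)-Q$ and $\Delta Y=Y^*(w)-Y$. We show that
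\begin{equation}\label{e:sign}
(w-r)\,[\Delta Q+\sigma'(w)\Delta Y]\ge0.
\end{equation}
Integrating the bracket from $r$ to $v$ then proves the lemma.

If $\rho(w)=\infty$, then $w<r$ and the plan of type $w$ is null, so (\ref{e:sign}) follows from (\ref{e:pos}). If $\rho(w)=\rho(r)$, Lemma~\ref{l:relax} lets us take $(Q,Y)=(Q^*(w),Y^*(w))$.

In the remaining case, consider the affine function $t\mapsto(w-t)\Delta Q+\sigma(w)\Delta Y$. It is nonnegative at $\rho(w)$ by Lemma~\ref{l:relax}, and nonpositive at $\rho(r)$. Hence $[\rho(r)-\rho(w)]\Delta Q\ge0$, and so $(w-r)\Delta Q\ge0$. The function also vanishes at some $t$ between $\rho(w)$ and $\rho(r)$. For this $t$,
\[
\sigma(w)\,[\Delta Q+\sigma'(w)\Delta Y]=[D(w)+t\sigma'(w)]\,\Delta Q.
\]
Since $0\le t\le\rho(\min\{r,w\})$, Lemma~\ref{l:sort} gives (\ref{e:sign}). \qed

\subsection{Proof of Proposition \ref{p:main}}

\textbf{Part (i).} Suppose first that Problem (O-R) has a solution. By (\ref{e:pos}), $U^*\ge0$. A type $r$ with the null plan has $U^*(r)=0$. Indeed, if $\rho(r)=\infty$, all lower types have the null plan. If $\rho(r)<\infty$, then $N(r,\rho(r))=0\le N(0,\rho(r))$, and Lemma~\ref{l:IC} at $v=0$ gives $U^*(r)\le0$.

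Now take a type $r$ whose plan is not null, and omit the argument $r$ from $\rho$ and from the plan and its prices. Under its contract, any type $v$ has an optimal cutoff $\zeta$, because $V$ is nondecreasing in $z$. Let $(Q,Y)$ correspond to $(q^*,\zeta)$. As $b$ is nondecreasing, for either order of $\zeta$ and $\zeta^*$,
\[
\rho\,(Q-Q^*)=\rho\,(1-q^*)\int_\zeta^{\zeta^*}[1+b(q^*,z)]\,dz\le p_2^*(1-q^*)(\zeta^*-\zeta).
\]
By (\ref{e:p1}), the payoff of type $v$ is
\begin{align*}
&U^*(r)+[vQ+\sigma(v)Y]-[rQ^*+\sigma(r)Y^*]-p_2^*(1-q^*)(\zeta^*-\zeta)\\
&\quad\le U^*(r)+[(v-\rho)Q+\sigma(v)Y]-[(r-\rho)Q^*+\sigma(r)Y^*]\\
&\quad\le U^*(r)+N(v,\rho)-N(r,\rho)\le U^*(v),
\end{align*}
where the last line uses Lemmas~\ref{l:relax} and~\ref{l:IC}. Each type obtains exactly $U^*(v)$ by following his own plan. So the menu implements the solution, and it earns $R^*$ by (\ref{e:rev}).

In general, take increasing finite sets of quantities that contain $0$ and $1$ and whose plans together are dense in $\mathcal P$. For each set, the plans form a compact set, and the argument above applies with $\mathcal P$ restricted accordingly. The resulting revenues increase to $R^*$ by monotone convergence.

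\medskip
\noindent\textbf{Part (ii).} Suppose that $R^*$ is attained for every technology with $b\equiv0$ for which Problem (O-R) has a solution. We show that $\rho$ is nonincreasing.

Let $\bar a=\infty$ if $\sigma$ is nondecreasing, and $\bar a=1/|\sigma'(0)|$ otherwise. Let $A$ be a mean-zero random variable on $(-\infty,\bar a)$ with a positive density there. For $q_0\in(0,1)$, let $a(q,\cdot)$ be zero for $q<q_0$ and the quantile function of $A$ for $q\ge q_0$. Assumption~\ref{a:order} holds, because $1+\sigma'(v)A\ge0$ whenever $\sigma'(v)<0$. Problem (O-R) has a solution with quantities in $\{0,q_0,1\}$. Define the relatively open set
\[
O=\{v\in[0,1):\hat\sigma(v)>0,\ \psi(v)/\hat\sigma(v)>-\bar a\}.
\]

Fix $v_0\in O$. At $v_0$, the variable $\psi+\hat\sigma A$ takes both signs, so $E(\psi+\hat\sigma A)^+>\psi^+$. A quantity $q<q_0$ gives virtual surplus at most $\psi^+$. A quantity $q\ge q_0$ gives at best $q\psi+(1-q)E(\psi+\hat\sigma A)^+$, which strictly decreases in $q$. So for small $q_0$, every type $v$ near $v_0$ has a unique optimal plan. By (\ref{e:prop}), it is to consume $q_0$ and take the remainder when $V>\rho(v)$.

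A mechanism that earns $R^*$ gives almost every such type this plan, and second-stage IC forces the strike price $\rho(v)$. Adding the first-stage IC constraints of two such types $r<v$ yields
\[
\int_{\rho(v)}^{\rho(r)}[\Pr(V>t\mid v)-\Pr(V>t\mid r)]\,dt\ge0.
\]
Near $(v_0,\rho(v_0))$, the probability $\Pr(V>t\mid v)=\Pr(A>(t-v)/\sigma(v))$ strictly increases in $v$, because $D+\rho\sigma'=D\sigma/\hat\sigma>0$ at $v_0$. Thus $\rho(v)\le\rho(r)$. By continuity, $\rho$ is nonincreasing near $v_0$, and hence on each component of $O$.

Suppose that a component contains $r$ and has right endpoint $w<1$. On $[r,w)$ we have $\hat\sigma=hD/\rho\ge hD/\rho(r)$, so $\hat\sigma(w)>0$. Also, by Lemma~\ref{l:sort},
\[
\frac{\psi(v)}{\hat\sigma(v)}=\frac{v-\rho(v)}{\sigma(v)}\ge\frac{v-\rho(r)}{\sigma(v)}\ge\frac{r-\rho(r)}{\sigma(r)}>-\bar a\qquad\text{for }v\in[r,w).
\]
Then $w\in O$, a contradiction. So $O$ is empty or an interval ending at $1$. If $\sigma$ is nondecreasing, $\rho=\infty$ on $[0,1)\setminus O$. Otherwise $0\in O$, since $-\psi(0)/\hat\sigma(0)=h(0)/(\sigma(0)+h(0)|\sigma'(0)|)<\bar a$. In both cases $\rho$ is nonincreasing on $[0,1]$. \qed

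\subsection{Proof of Proposition \ref{p:iff}}

Proposition~\ref{p:main} shows that (i) implies (ii), and (ii) clearly implies (iii). Suppose that (i) fails.

\medskip
\noindent\textbf{Step 1: Four monopoly prices.} For $x<1$, consider the maximizers of $(v-x)(1-G(v))$ over $v\in[0,1]$. They lie in $(x,1)$, a positive maximizer satisfies $\psi(v)=x$, and the maximizer is $0$ when $x<\min\psi$. Every selection is nondecreasing in $x$. So there is a unique maximizer $c(x)$ on a set $\mathcal E\subset(-\infty,1)$ with countable complement.

Suppose that $c(x)-x$ were nonincreasing on $\mathcal E$. Then $c$ would be 1-Lipschitz there. By monotonicity, the maximizer would be unique and continuous for all $x<1$, and it would take every value in $(0,1)$. As $h(c(x))=c(x)-x$ when $c(x)>0$, $h$ would be nonincreasing, a contradiction.

Hence there are $x_0<x_1$ in $\mathcal E$ with $c(x_1)-x_1>c(x_0)-x_0$. Choose $x_2<x_3$ in $\mathcal E$ slightly above $x_1$, and write $c_i=c(x_i)$ and $p=c_0-x_0$. Since $\psi(c_i)=x_i$ for $i\ge1$,
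\[
0\le c_0<c_1<c_2<c_3<1,\qquad c_i-x_i>p>0\quad(i=1,2,3).
\]

Choose $0<\eta\le\min\{c_1-x_1-p,\ (c_2-c_1)/4,\ (c_3-c_2)/4\}$. Put $u(v)=\sum_{i=1}^3(v-c_i)^+$ and
\begin{align*}
T_1(v)&=(v-c_1)+\tfrac12(v-c_2)+\eta,\\
T_2(v)&=(v-c_1)+(v-c_2)+\tfrac12(v-c_3)+\eta.
\end{align*}
For $k=1,2$, these functions satisfy
\begin{align}
T_k(c_{k+1})&=u(c_{k+1})+\eta,\label{e:T1}\\
T_k(x+p)^+&\le\textstyle\sum_{i=1}^3(x-x_i)^+,\label{e:T2}\\
\tfrac12\,[T_1(v)^++T_2(v)^+]&\le u(v).\label{e:T3}
\end{align}
The first is immediate. The second follows from $p-c_1+\eta\le-x_1$ and $p-c_i<-x_i$. For the third, each of $T_1/2$, $T_2/2$, and $(T_1+T_2)/2$ is $\sum_{i=1}^3\lambda_i(v-c_i)$ plus a constant of at most $\eta$. The weights lie in $[0,1]$, and at least two lie in $[\frac14,\frac34]$. For such a weight, $y^+-\lambda y\ge|y|/4$. Hence $u(v)-\sum_i\lambda_i(v-c_i)\ge\min\{c_2-c_1,c_3-c_2\}/4\ge\eta$.

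\medskip
\noindent\textbf{Step 2: The technology.} Let $\delta=1/10$ and let $K$ be large. Define
\begin{align*}
L_k(x)&=K+x/2+\delta(x-x_0)^++\delta\,T_k(x+p)^+,&&k=1,2,\\
L_{j+2}(x)&=K+x/2+\delta\textstyle\sum_{i=0}^j(x-x_i),&&j=1,2,3.
\end{align*}
By (\ref{e:T2}), their maximum is $\Phi(x)=K+x/2+\delta\sum_{i=0}^3(x-x_i)^+$. For $k=1,\dots,5$, let $q_k=k/20$ and $M_k(x)=(L_k(x)-x)/(1-q_k)$. Each $M_k$ is convex and piecewise linear, with slopes in $(-1,0)$. Put
\[
P_q(x)=\max\big(\{0,-x\}\cup\{M_k(x):q_k\le q\}\big).
\]
This function is convex and piecewise linear. It equals $-x$ far to the left and $0$ far to the right. So $P_q(x)=E(-x-v_2)^+$ for a finitely supported $v_2$ with mean zero: a kink at $x$ corresponds to an atom at $-x$ whose mass is the jump in slope. Let this be the news after consuming $q$. It is zero for $q<q_1$, and it increases in the convex order because $P_q$ increases in $q$.

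The maximum of $xQ+Y$ over plans with quantity $q$ is
\[
W_q(x)=qx+(1-q)E(x+v_2)^+=x+(1-q)P_q(x).
\]
Fix a compact interval $I$ whose interior contains $[-p,1]$ and the range of $\psi$. For large $K$, we have $|x|<M_1(x)<\dots<M_5(x)$ and $x^+<\Phi(x)$ on $I$. Then, on $I$, $W_{q_k}=L_k$, while $W_q<\Phi$ for every other $q$. In particular, Problem (O-R) has a solution.

\medskip
\noindent\textbf{Step 3: An upper bound.} Let $\bar\psi$ be the ironed virtual value of \citet{M81}. That is, $\int_v^1\bar\psi g$ is the least concave majorant of $v(1-G(v))$, viewed as a function of $1-G(v)$. The function $\bar\psi$ is nondecreasing, takes values in the range of $\psi$, and has mean zero. It satisfies $\int\psi Qg\le\int\bar\psi Qg$ for every bounded nondecreasing $Q$. Since $c_i$ is the unique maximizer at $x_i$, we have $\bar\psi<x_i$ below $c_i$, $\bar\psi>x_i$ above $c_i$, and $\int(\bar\psi-x_i)^+g=(c_i-x_i)(1-G(c_i))$.

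In any IC mechanism, $Q$ is nondecreasing by (\ref{e:mimic}). So (\ref{e:rev}) is at most
\[
\bar R=\int_0^1\Phi(\bar\psi(v))g(v)\,dv=K+\delta\sum_{i=0}^3(c_i-x_i)(1-G(c_i)).
\]
Equality requires $U(0)=0$ and $\bar\psi Q+Y=\Phi(\bar\psi)$ almost everywhere. As $xQ+Y\le\Phi(x)$ on $I$, it then requires $Q=\Phi'(\bar\psi)$ almost everywhere, and hence
\begin{equation}\label{e:Ubar}
U(v)=\bar U(v)\equiv v/2+\delta(v-c_0)^++\delta u(v).
\end{equation}

\medskip
\noindent\textbf{Step 4: A lottery attains the bound.} Offer four contracts. The first charges the fee $K-p/2$, selects $q_1$ or $q_2$ by a fair coin, and charges $p$ for each unit consumed in either stage. Buying the remainder is optional. It gives type $v$
\[
\tfrac12[L_1(v-p)+L_2(v-p)]-K+p/2=v/2+\delta(v-c_0)^++\tfrac\delta2[T_1(v)^++T_2(v)^+].
\]
By (\ref{e:T3}), this is at most $\bar U(v)$, with equality for $v\le c_1$. Expected consumption is $1/2$ for $v<c_0$ and $1/2+\delta$ for $c_0<v<c_1$.

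For $j=1,2,3$, offer the trial $q_{j+2}$ with a zero strike price and the fee $K+\delta\sum_{i=0}^j(c_i-x_i)$. It gives type $v$ the payoff $v/2+\delta\sum_{i=0}^j(v-c_i)\le\bar U(v)$, with equality on $[c_j,c_{j+1}]$, where $c_4=1$.

Each type therefore obtains $\bar U(v)\ge0$. Almost every type pays $K+\delta\sum_{i:c_i<v}(c_i-x_i)$ in expectation, so revenue is $\bar R$.

\medskip
\noindent\textbf{Step 5: No deterministic trial attains it.} Suppose that a mechanism with a deterministic trial earns $\bar R$. For almost every $r\in(c_0,c_1)$, its allocation attains $\Phi(\bar\psi(r))$, where $x_0<\bar\psi(r)<x_1$. On $(x_0,x_1)$, only $L_1$ and $L_2$ equal $\Phi$. So type $r$ consumes $q_k$ for some $k\in\{1,2\}$, and he receives the remainder exactly when $v_2>-\bar\psi(r)$.

Write $T_k(v)=\ell_k(v-t_k)$. Then $\ell_k\le5/2$, and $c_1\le t_k<c_3$ by (\ref{e:T1}) and (\ref{e:T3}). The function $L_k$ has kinks at $x_0$ and at $t_k-p>x_1$. The news thus has an atom at $-x_0$, where type $r$ receives the remainder. It also has an atom at $p-t_k$, of mass $\delta\ell_k/(1-q_k)$, where he does not. By second-stage IC, the payment at the first atom exceeds the payment at the second by at most $(1-q_k)(r-x_0)$.

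Let type $v=c_{k+1}$ imitate type $r$, except that he treats the news $p-t_k$ as if it were $-x_0$. Relative to pure imitation, he gains at least
\[
\delta\ell_k\,[(v+p-t_k)-(r-x_0)]=\delta\,[T_k(v)-\ell_k(r-c_0)].
\]
Pure imitation gives $\bar U(r)+(\frac12+\delta)(v-r)=\bar U(v)-\delta u(v)$. By (\ref{e:T1}) and (\ref{e:Ubar}), IC therefore requires $\eta\le\frac52(r-c_0)$. This fails for $r$ close to $c_0$. \qed

\subsection{Proof of Proposition \ref{p:third}}

\textbf{Step 1: Two branches of surplus functions.} Hats and primes refer to the argument $v$. Note that $\psi'\ge1$. For $r\in[0,1]$, define
\[
B_r(v)=rv-\int_0^r\psi(t)\,dt,\qquad
n_r(v)=\tau(v)-\hat\tau(r)-\frac{\hat\tau'(r)}{\psi'(r)}\,[v-\psi(r)].
\]
Write $H(v)$ for $\hat B_r(v)$ evaluated at $r=v$. Then
\[
H(v)-\hat B_r(v)=\int_r^v[\psi(v)-\psi(t)]\,dt\ge(v-r)^2/2.
\]
The function $\hat n_r$ and its derivative vanish at $r$, and its second derivative is bounded uniformly in $r$. So $|\hat n_r(v)|\le C(v-r)^2$ for some $C>0$. Also, $\hat\tau'=\psi'\tau'-h\tau''$ gives $n_r'(r)=h(r)\tau''(r)/\psi'(r)$.

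Choose $r_0\in(0,1)$ with $\tau''(r_0)\ne0$, and let $e_0=1/(4C)$. Since $n_{r_0}'(r_0)\neq0$, there is a small $\eta>0$, with $r_0\pm\eta\in(0,1)$, such that
\begin{equation}\label{e:eta}
\text{one of the numbers }e_0[n_{r_0}(r_0\pm\eta)-n_{r_0}(r_0)]\text{ exceeds }\eta^2\text{ and the other is below }-\eta^2.
\end{equation}
Take a $C^1$ function $e:[0,1]\to[0,e_0]$ with $e(r_0)=e_0$ that vanishes outside $(r_0-\eta,r_0+\eta)$. For small $\delta\in(0,1/8)$, let $I=[\delta,3\delta]$ and $r(q)=\sin^2(\pi(q-\delta)/(2\delta))$ on $I$. Define
\[
S_q=\begin{cases}
B_{r(q)}+e(r(q))\,n_{r(q)},&q\in[\delta,2\delta];\\
B_{r(q)}-e(r(q))\,n_{r(q)},&q\in[2\delta,3\delta];\\
0,&q\notin I.
\end{cases}
\]
Each $S_q$ is a combination of $1$, $v$, and $\tau$. The coefficients are $C^1$ in $q$ and bounded independently of $\delta$. Moreover,
\begin{equation}\label{e:gap}
H(v)-\hat S_q(v)\ge(v-r(q))^2/4\qquad\text{for }q\in I.
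\end{equation}

\medskip
\noindent\textbf{Step 2: The technology.} Let $Z$ be standard normal and $\mu=E[Z^+]$. Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $1$ on $I$, and zero outside $[\delta/2,4\delta]$. Let $\alpha_0(q)$ equal $1/(1-q)-(1-q/\delta)^2$ on $[0,\delta]$ and $1/(1-q)$ on $I$, and continue it along its tangent beyond $3\delta$. Then $\alpha_0$ is $C^1$, $\alpha_0(0)=0$, $\alpha_0'>0$, and $(1-q)\alpha_0(q)\le1$ with equality exactly on $I$. Put $v_2=s(q,v)Z$, where
\[
s(q,v)=K\alpha_0(q)+d(q,v),\qquad
d(q,v)=\chi(q)\,\frac{\delta[Lv+S_q(v)]-qv/2}{(1-q)\mu}.
\]
First choose $L>0$, independently of $\delta$, so that both $\partial d/\partial v$ and the coefficient of $v$ in $d$ are nonnegative. The coefficients of $d$ are $O(\delta)$, so we can then fix $\delta$ such that $\beta,|\gamma|\le\varepsilon$. Properties (i) and (ii) now hold for all large $K$. We let $K\to\infty$ and write $\kappa=\frac12+\delta L$.

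\medskip
\noindent\textbf{Step 3: Random trials.} For each $r\in[0,1]$, offer a contract with the fee $K\mu+\delta\int_0^rh$ and a zero strike price. A fair coin selects one half of $I$, and the trial is the quantity in that half with $r(q)=r$.

We have $0\le E(v+sZ)^+-s\mu-v/2=O(1/s)$. So a trial $q\in I$ is worth $K\mu+\kappa v+\delta S_q(v)$ to type $v$, plus a nonnegative error that is uniformly $O(1/K)$. The coin averages $S_q$ to $B_r$. Up to such an error, the payoff from contract $r$ is
\[
\kappa v+\delta(rv-r^2/2).
\]
Every type participates and chooses $r=v+o(1)$, uniformly in $v$. Since $H(v)=v^2/2-vh(v)+\int_0^vh$ and $\int(v^2/2-vh)g\,dv=0$, revenue is
\begin{equation}\label{e:RK}
R_K+o(1),\qquad\text{where }R_K=K\mu+\delta\int_0^1H(v)g(v)\,dv.
\end{equation}

\medskip
\noindent\textbf{Step 4: Deterministic trials.} Consider an IC mechanism with a deterministic trial and $U\ge0$. Suppose that type $v$ consumes $q$ and then a share $k(Z)\in[0,1]$ of the remainder. Put $m=E[k(Z)]$ and $y=E[Zk(Z)]$. Note that
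\begin{equation}\label{e:y}
\mu-y=E\big[\,|Z|\,|k(Z)-\mathbf 1\{Z>0\}|\,\big]\ge0.
\end{equation}
To a type $w$ who imitates $v$, this allocation is worth $K(1-q)\alpha_0(q)y+f_v(w)$, where
\[
f_v(w)=qw+(1-q)[mw+y\,d(q,w)].
\]
Adding the IC constraints of $v$ and $w$ gives
\begin{equation}\label{e:cycle}
f_v(v)-f_v(w)\ge f_w(v)-f_w(w).
\end{equation}
The envelope argument of Lemma~\ref{l:env}, together with $\int\psi g=0$, bounds revenue by $R_K-\int\Lambda_Kg$, where
\[
\Lambda_K(v)=K[\mu-(1-q)\alpha_0(q)y]+\big[\kappa\psi(v)+\delta H(v)-\hat f_v(v)\big].
\]
The first bracket is nonnegative. The second is bounded uniformly over $K$, types, and mechanisms.

We claim that there is a $c>0$ such that $\int\Lambda_Kg\ge c$ for all large $K$ and all these mechanisms. With (\ref{e:RK}), this proves (iii). If the claim fails, there is a sequence of mechanisms with $K\to\infty$ and $\limsup\int\Lambda_Kg\le0$.

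Take any types $v_K$ for which $\Lambda_K(v_K)$ is bounded above, and pass to a subsequence along which $(v_K,q,m,y)$ converges. The first bracket tends to zero, so the limit has $q\in I$ and $y=\mu$. By (\ref{e:y}), it has $m=1/2$. Thus $f_{v_K}(w)\to\kappa w+\delta S_q(w)$ in $C^1$. If $v$ is the limit of $v_K$, then (\ref{e:gap}) gives
\begin{equation}\label{e:lim}
\liminf\Lambda_K(v_K)\ge\delta\,(v-r(q))^2/4.
\end{equation}
In particular, $\liminf_K\inf_v\Lambda_K(v)\ge0$. It follows that $\Lambda_K\to0$ in $L^1$.

For each of the three types $v\in\{r_0-\eta,r_0,r_0+\eta\}$, we can therefore choose $v_K\to v$ with $\Lambda_K(v_K)\to0$. Pass to a common convergent subsequence. By (\ref{e:lim}), each limiting quantity satisfies $r(q)=v$. The limiting $S_q$ is thus $B_v$ for $v=r_0\pm\eta$. For $v=r_0$, it is $B_{r_0}+\iota e_0n_{r_0}$ for some $\iota\in\{-1,1\}$. Taking limits in (\ref{e:cycle}) between the middle type and each outer type yields
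\[
\eta^2\ge\iota\,e_0\,[n_{r_0}(v)-n_{r_0}(r_0)]\qquad\text{for both }v=r_0-\eta\text{ and }v=r_0+\eta.
\]
This contradicts (\ref{e:eta}). \qed

\end{document}
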